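\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\DB}[1]{\underline{\Omega}{}^0_{#1}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\sHom}{\mathscr{H}\!om}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the canonical sheaf criterion for Du~Bois singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

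\begin{abstract}
Kov\'acs, Schwede and Smith showed that a normal Cohen-Macaulay variety is
Du~Bois exactly when the sections of its canonical sheaf have at most
logarithmic poles on a log resolution. We give a short proof whose only
Hodge-theoretic input is Deligne's degeneration theorem for logarithmic forms
on a smooth projective variety. It uses no cyclic covers, no degeneration
theorem on singular varieties and no Hodge modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a variety over the complex numbers. Du~Bois attached to $X$ a
filtered complex that replaces the De Rham complex in the presence of
singularities \cite{DB81}. Its zeroth graded piece $\DB{X}$ receives a map from
$\sO_X$, and $X$ is called \emph{Du~Bois} (or \emph{DB}) when this map is a
quasi-isomorphism. The complex $\DB{X}$ is built from a whole diagram of smooth
varieties, so it is useful to have a test for the DB property that involves only
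one sheaf on one resolution. Kov\'acs, Schwede and Smith found such a test in
the normal Cohen-Macaulay case \cite[Theorem 1.1]{KSS10}. This note gives a
simpler proof of their theorem.

\begin{theorem}[= Theorem~\ref{main}]\label{intro-main}
Let $\pi:X'\to X$ be an arbitrary log resolution of a normal Cohen-Macaulay
variety, with reduced exceptional divisor $G$. Then $X$ is DB if and only if
$\pi_*\omega_{X'}(G)\simeq\omega_X$.
\end{theorem}

Without $G$, the condition is Kempf's criterion for rational singularities.
Theorem~\ref{intro-main} therefore contains the fact that rational singularities
are DB \cite{Kov99}. Its main application in \cite{KSS10} was the following case
of a conjecture of Koll\'ar, which has since been proved in general \cite{KK10}.

\begin{theorem}[= Theorem~\ref{lc}]
If $(X,\Delta)$ is a log canonical pair and $X$ is Cohen-Macaulay, then $X$ is DB.
\end{theorem}

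The difficult point in Theorem~\ref{intro-main} is that the Grothendieck dual of
$\sO_X\to\DB{X}$ is injective on cohomology. The original proof quotes this at
general points of the non-DB locus from \cite[5.11]{Sch09}, which builds on the
local cohomology argument of \cite{Kov99}. It then identifies the lowest
cohomology sheaf of the dual of $\DB{X}$ with $\pi_*\omega_{X'}(G)$. That step
uses a special embedded resolution, a bound from \cite{GNPP88} on the supports of
the cohomology sheaves of the Du~Bois complex, and a comparison of resolutions.

Kov\'acs and Schwede later proved the injectivity at all points
\cite[Theorem 3.3]{KS16a}. This gives the simplest earlier proof of
Theorem~\ref{intro-main} that we know of; see \cite[\S3]{KS16a}, and
\cite[Theorem 6.3]{KS16b} for pairs. They show that $\DB{X}$ is compatible with
general cyclic covers, apply Du~Bois's degeneration theorem to these singular
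covers, and return to sheaves by Serre vanishing and a spectral sequence.
Musta\c{t}\u{a} and Popa \cite[Theorem A and Corollary B]{MP22}, and recently
Chen, Dirks and Olano \cite{CDO26}, obtain the injectivity from strictness
theorems for mixed Hodge modules.

We keep the outline of \cite{KSS10,KS16b}, which is to dualize and compare
cohomology, but we prove the injectivity by a more elementary argument. On a log
resolution of the ambient projective space, Deligne's theorem, Bertini's theorem
and a direct limit give all that is needed (Lemma~\ref{restriction}). This
replaces the cyclic covers, the Hodge theory of singular varieties and the Serre
vanishing argument. We then apply the injectivity a second time, to $\pi(G)$, in
place of the support bound. We work with the given $\pi$ throughout, so no
resolutions have to be compared, and we use no result of \cite{KSS10}.

The intermediate statements are known, and our contribution is the short route
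through them. Proposition~\ref{injectivity} is the theorem of Kov\'acs and
Schwede. Lemma~\ref{restriction} belongs to the family of injectivity theorems of
Esnault-Viehweg \cite{EV92}, Ambro \cite{Amb14} and Fujino \cite{Fuj17}, where
adding a general divisor to the boundary is a standard device. It also follows
from Fujino's much more general relative theorem \cite[Theorem 6.1]{Fuj17}, and
the case we use is essentially \cite[Theorem A]{MP22}. The idea of passing from
the lemma to the proposition by factoring through an Ext module is taken from
\cite{MP22}. Both statements are proved in full below.

\section{Preliminaries}

Here we state the standard results on which the proof rests. Schemes are
separated and of finite type over $\bC$, and a \emph{variety} is a reduced
equidimensional scheme. An \emph{snc divisor} is a reduced divisor with simple
normal crossings on a smooth variety. A \emph{log resolution} is a proper
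birational morphism from a smooth variety whose exceptional set is an snc
divisor. It need not be projective, or an isomorphism over the smooth locus.
Complexes on a closed subscheme are also regarded as complexes on the ambient
scheme.

\subsection{Du~Bois Singularities}\label{sub-db}
We need only the formal properties of the Du~Bois complex; see
\cite[\S\S3--4]{DB81} or \cite[\S7.3]{PS08}. For a reduced scheme $T$, the
morphism $\sO_T\to\DB{T}$ in $D^b_{\mathrm{coh}}(T)$ is functorial in $T$ and
commutes with restriction to open sets. It is a quasi-isomorphism if $T$ is
smooth or an snc divisor.

Let $Z\subseteq T$ be reduced and closed. Let $f:W\to T$ be a proper morphism
that is an isomorphism over $T\setminus Z$, with $W$ smooth and
$E=f^{-1}(Z)_{\mathrm{red}}$ an snc divisor. Then the restriction map
$\DB{T}\to\DB{Z}$ fits into an exact triangle
\begin{equation}\label{triangle}
Rf_*\sO_W(-E)\longrightarrow\DB{T}\longrightarrow\DB{Z}\xrightarrow{\ +1\ }.
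\end{equation}
This is the usual Mayer-Vietoris triangle
$\DB{T}\to\DB{Z}\oplus Rf_*\sO_W\to Rf_*\sO_E\xrightarrow{+1}$ of
\cite[4.11]{DB81}, rewritten by the octahedral axiom.

\subsection{Duality}\label{sub-duality}
Let $Y=\bA^n$, and identify coherent sheaves on $Y$ with their modules of global
sections. For $A\in D^b_{\mathrm{coh}}(Y)$ put
\[
\D^i(A)=\Ext^i_Y(A,\omega_Y).
\]
We use the following facts from duality theory \cite{Har66}.
\begin{itemize}
\item[(D1)] A morphism in $D^b_{\mathrm{coh}}(Y)$ is a quasi-isomorphism if and
only if it induces an isomorphism on every $\D^i$.
\item[(D2)] If $Z\subseteq Y$ is a closed subscheme of codimension at least $c$,
then $\D^i(\sO_Z)=0$ for $i<c$. If $Z$ is Cohen-Macaulay of pure codimension $c$,
then $\D^c(\sO_Z)=\omega_Z$ and $\D^i(\sO_Z)=0$ for $i\neq c$.
\item[(D3)] If $g:W\to Y$ is proper, $W$ is smooth of pure dimension $n-c$, and
$B$ is a divisor on $W$, then
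$R\sHom_Y(Rg_*\sO_W(-B),\omega_Y)\simeq Rg_*\omega_W(B)[-c]$.
\end{itemize}

\subsection{Logarithmic Forms}
Hodge theory enters through one classical theorem.

\begin{theorem}[{Deligne \cite[3.1.8, 3.2.13]{Del71}}]\label{deligne}
Let $B$ be an snc divisor on a smooth projective variety $V$. Restriction of
forms induces isomorphisms
$\bH^k(V,\Omega^\bullet_V(\log B))\simeq H^k(V\setminus B,\bC)$, and the spectral
sequence
\[
E_1^{p,q}=H^q(V,\Omega^p_V(\log B))\Longrightarrow H^{p+q}(V\setminus B,\bC)
\]
degenerates at $E_1$.
\end{theorem}

The last term of the logarithmic De Rham complex is $\omega_V(B)$, so
degeneration implies that
$H^q(V,\omega_V(B))\to H^{\dim V+q}(V\setminus B,\bC)$ is injective. This map can
be computed by first restricting to $V\setminus B$ and then taking the De Rham
class. Hence the restriction map
\begin{equation}\label{global}
H^q(V,\omega_V(B))\longrightarrow H^q(V\setminus B,\omega_V(B))
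\end{equation}
is injective for every $q$ (cf.\ \cite{Amb14} and \cite[1.7]{Fuj17}).

\section{Proof of the Main Theorem}

We now prove the criterion stated in the introduction.

\begin{theorem}\label{main}
Let $\pi:X'\to X$ be an arbitrary log resolution of a normal Cohen-Macaulay
variety, with reduced exceptional divisor $G$. Then $X$ is DB if and only if
$\pi_*\omega_{X'}(G)\simeq\omega_X$.
\end{theorem}

We first show that \eqref{global} stays injective over an affine chart
(Lemma~\ref{restriction}). Duality turns this into a statement about $\DB{Z}$ for
every reduced affine scheme $Z$ (Proposition~\ref{injectivity}). The theorem
follows from the two cases $Z=X$ and $Z=\pi(G)$.

\begin{setup}
In this section $Y=\bA^n$ is the chart $x_0\neq0$ of $\bP^n$, and $\D^i$ is the
functor defined in \S\ref{sub-duality}.
\end{setup}

\begin{lemma}\label{restriction}
Let $E$ be an snc divisor on a smooth projective variety $V$, let $f:V\to\bP^n$
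be a morphism, and put $W=f^{-1}(Y)$. Then for every $q$ the restriction map
\[
H^q(W,\omega_V(E))\longrightarrow H^q(W\setminus E,\omega_V(E))
\]
is injective.
\end{lemma}

\begin{proof}
Put $\sL=f^*\sO_{\bP^n}(1)$ and $\sF_m=\omega_V(E)\otimes\sL^m$. For $m\geq1$,
let $H$ be a general member of the base point free system $|\sL^m|$. By Bertini's
theorem $E+H$ is an snc divisor, and $\sF_m\simeq\omega_V(E+H)$. So by
\eqref{global} the composition of restriction maps
\[
H^q(V,\sF_m)\xrightarrow{\ r_m\ }H^q(V\setminus E,\sF_m)
\longrightarrow H^q(V\setminus(E\cup H),\sF_m)
\]
is injective. In particular $r_m$ is injective.

The maps $r_m$ do not involve $H$, and they commute with the maps
$\sF_m\to\sF_{m+1}$ given by multiplication by $f^*x_0$. For an affine open set
$A\subseteq V$, the set $A\cap W$ is affine and
$\varinjlim\Gamma(A,\sF_m)=\Gamma(A\cap W,\omega_V(E))$. Computing cohomology with
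finite affine covers of $V$ and $V\setminus E$, we see that $\varinjlim r_m$ is
the map in the statement. A direct limit of injective maps is injective.
\end{proof}

\begin{remark}
The divisor of $f^*x_0^m$ need not be reduced or transverse to $E$. However, the
injectivity of $r_m$ depends only on the isomorphism class of $\sF_m$, so we may
test it with a different general divisor $H$ for each $m$. Since $H$ is added to
the boundary with coefficient one, no root of its equation is needed.
\end{remark}

\begin{proposition}\label{injectivity}
Let $Z\subsetneq Y$ be a reduced closed subscheme. Then the natural map
$\D^i(\DB{Z})\to\D^i(\sO_Z)$ is injective for every $i$.
\end{proposition}

\begin{proof}
Let $\overline Z$ be the closure of $Z$ in $\bP^n$. By Hironaka's theorem
\cite{Hir64} there is a birational morphism $f:V\to\bP^n$ from a smooth
projective variety that is an isomorphism over $\bP^n\setminus\overline Z$ and
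for which $E=f^{-1}(\overline Z)_{\mathrm{red}}$ is an snc divisor. Put
\[
W=f^{-1}(Y),\qquad U=Y\setminus Z,\qquad J=\big(Rf_*\sO_V(-E)\big)|_Y.
\]
Apply \eqref{triangle} with $T=Y$, where $\DB{Y}\simeq\sO_Y$. The right square
below commutes by functoriality, so it extends to a morphism of exact triangles
\[
\xymatrix{
\sI_Z\ar[r]\ar[d]_{\alpha}&\sO_Y\ar[r]\ar@{=}[d]&\sO_Z\ar[r]^-{+1}\ar[d]&\\
J\ar[r]&\sO_Y\ar[r]&\DB{Z}\ar[r]^-{+1}&.
}
\]
The two terms on the right vanish on $U$, so $\alpha|_U$ is a quasi-isomorphism.
Therefore the restriction map $\D^q(J)\to\Ext^q_U(J|_U,\omega_U)$ factors as
\[
\D^q(J)\xrightarrow{\ \alpha^*\ }\D^q(\sI_Z)\longrightarrow
\Ext^q_U(\sI_Z|_U,\omega_U)\simeq\Ext^q_U(J|_U,\omega_U).
\]
By (D3) we have $R\sHom_Y(J,\omega_Y)\simeq(Rf_*\omega_V(E))|_Y$. Taking
hypercohomology over $Y$ and over $U$ identifies this restriction map with the
one in Lemma~\ref{restriction}. Hence $\alpha^*$ is injective for every $q$.

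The modules $\D^i(\DB{Z})$ and $\D^i(\sO_Z)$ are supported on $Z$, so their maps
to the torsion-free module $\D^i(\sO_Y)=H^i(Y,\omega_Y)$ are zero. The long exact
sequences of the two triangles thus break up into short exact sequences
\[
\xymatrix{
0\ar[r]&\D^q(\sO_Y)\ar[r]\ar@{=}[d]&\D^q(J)\ar[r]\ar[d]^{\alpha^*}
&\D^{q+1}(\DB{Z})\ar[r]\ar[d]&0\\
0\ar[r]&\D^q(\sO_Y)\ar[r]&\D^q(\sI_Z)\ar[r]&\D^{q+1}(\sO_Z)\ar[r]&0.
}
\]
By the snake lemma the right vertical map is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Sigma=\pi(G)$, with its reduced structure. Since $X$ is normal, Zariski's
main theorem shows that $\pi$ is an isomorphism over $X\setminus\Sigma$, that
$\pi^{-1}(\Sigma)_{\mathrm{red}}=G$, and that $\Sigma$ has codimension at least
two in $X$. The sheaf $\pi_*\omega_{X'}(G)$ agrees with the reflexive sheaf
$\omega_X$ outside $\Sigma$, so the two are isomorphic exactly when
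$\pi_*\omega_{X'}(G)$ is reflexive. Both this condition and the DB property are
local. We may therefore assume that $X$ is an irreducible closed subvariety of
$Y=\bA^n$ of codimension $c\geq1$.

First apply Proposition~\ref{injectivity} to $X$. As $X$ is Cohen-Macaulay,
$\D^i(\sO_X)=0$ for $i\neq c$ by (D2), and hence also $\D^i(\DB{X})=0$ for
$i\neq c$. By (D1), $X$ is DB if and only if the single map
\[
\varphi:\D^c(\DB{X})\longrightarrow\D^c(\sO_X)=\omega_X
\]
is an isomorphism.

Next apply Proposition~\ref{injectivity} to $\Sigma$. Its codimension in $Y$ is
at least $c+2$, so (D2) gives $\D^c(\DB{\Sigma})=\D^{c+1}(\DB{\Sigma})=0$. The
triangle \eqref{triangle} for $\pi$ yields an exact sequence
\[
0=\D^c(\DB{\Sigma})\longrightarrow\D^c(\DB{X})\longrightarrow
\D^c(R\pi_*\sO_{X'}(-G))\longrightarrow\D^{c+1}(\DB{\Sigma})=0.
\]
By (D3) its third term is $\pi_*\omega_{X'}(G)$. Thus
$\D^c(\DB{X})\simeq\pi_*\omega_{X'}(G)$.

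Finally, $\varphi$ is an isomorphism on the smooth open set $X\setminus\Sigma$,
whose complement has codimension at least two, and its target is reflexive. Since
$X$ is normal, $\varphi$ is an isomorphism if and only if its source
$\pi_*\omega_{X'}(G)$ is reflexive.
\end{proof}

For completeness we recall how \cite{KSS10} deduces the log canonical case. As
usual, $X$ is normal, $\Delta$ is an effective $\bQ$-divisor, and $K_X+\Delta$ is
$\bQ$-Cartier.

\begin{theorem}\label{lc}
If $(X,\Delta)$ is a log canonical pair and $X$ is Cohen-Macaulay, then $X$ is DB.
\end{theorem}

\begin{proof}
Let $\pi:X'\to X$ be a log resolution with reduced exceptional divisor $G$. As
sheaves of rational top forms, $\pi_*\omega_{X'}(G)\subseteq\omega_X$. For the
reverse inclusion, shrink $X$ to an irreducible open set and let $\theta$ be a
nonzero section of $\omega_X$. Take $K_X\geq0$ and $K_{X'}$ to be the divisors of
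$\theta$ on $X$ and $X'$. Since the pair is log canonical,
\[
K_{X'}+\pi^{-1}_*\Delta+G\ \geq\ \pi^*(K_X+\Delta)\ \geq\ 0.
\]
So $\theta$ has at most a simple pole along each component of $G$, and it has no
other poles because $K_X\geq0$. Hence $\pi_*\omega_{X'}(G)=\omega_X$, and
Theorem~\ref{main} applies.
\end{proof}

\begin{thebibliography}{GNPP88}

\bibitem[Amb14]{Amb14}
F.~Ambro, \emph{An injectivity theorem}, Compos. Math. \textbf{150} (2014),
999--1023; arXiv:1209.6134.

\bibitem[CDO26]{CDO26}
Q.~Chen, B.~Dirks and S.~Olano, \emph{Filtrations on local cohomology and
injectivity theorems}, preprint (2026), arXiv:2609.16196.

\bibitem[Del71]{Del71}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971),
5--57.

\bibitem[DB81]{DB81}
Ph.~Du~Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere},
Bull. Soc. Math. France \textbf{109} (1981), 41--81.

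\bibitem[EV92]{EV92}
H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar,
vol.~20, Birkh\"auser, 1992.

\bibitem[Fuj17]{Fuj17}
O.~Fujino, \emph{Injectivity theorems}, Adv. Stud. Pure Math. \textbf{74} (2017),
131--157; arXiv:1303.2404.

\bibitem[GNPP88]{GNPP88}
F.~Guill\'en, V.~Navarro Aznar, P.~Pascual Gainza and F.~Puerta,
\emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes in
Math., vol.~1335, Springer, 1988.

\bibitem[Har66]{Har66}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math., vol.~20,
Springer, 1966.

\bibitem[Hir64]{Hir64}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a
field of characteristic zero, I, II}, Ann. of Math. \textbf{79} (1964), 109--203,
205--326.

\bibitem[KK10]{KK10}
J.~Koll\'ar and S.~J. Kov\'acs, \emph{Log canonical singularities are Du~Bois},
J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

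\bibitem[Kov99]{Kov99}
S.~J. Kov\'acs, \emph{Rational, log canonical, Du~Bois singularities: on the
conjectures of Koll\'ar and Steenbrink}, Compos. Math. \textbf{118} (1999),
123--133.

\bibitem[KS16a]{KS16a}
S.~J. Kov\'acs and K.~Schwede, \emph{Du~Bois singularities deform}, Adv. Stud.
Pure Math. \textbf{70} (2016), 49--65; arXiv:1107.2349.

\bibitem[KS16b]{KS16b}
S.~J. Kov\'acs and K.~Schwede, \emph{Inversion of adjunction for rational and
Du~Bois pairs}, Algebra Number Theory \textbf{10} (2016), 969--1000;
arXiv:1311.7193.

\bibitem[KSS10]{KSS10}
S.~J. Kov\'acs, K.~Schwede and K.~E. Smith, \emph{The canonical sheaf of Du~Bois
singularities}, Adv. Math. \textbf{224} (2010), 1618--1640; arXiv:0801.1541.

\bibitem[MP22]{MP22}
M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge filtration on local cohomology,
Du~Bois complex, and local cohomological dimension}, Forum Math. Pi \textbf{10}
(2022), e22; arXiv:2108.05192.

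\bibitem[PS08]{PS08}
C.~A.~M. Peters and J.~H.~M. Steenbrink, \emph{Mixed Hodge structures}, Ergeb.
Math. Grenzgeb. (3), vol.~52, Springer, 2008.

\bibitem[Sch09]{Sch09}
K.~Schwede, \emph{$F$-injective singularities are Du~Bois}, Amer. J. Math.
\textbf{131} (2009), 445--473; arXiv:0806.3298.

\end{thebibliography}

\end{document}
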